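\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\Cc}{C_c^\infty}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\RRp}{(\mathrm{RR}_p)}
\newcommand{\Rq}{(\mathrm R_q)}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title{Sharp criteria for Riesz-type inequalities on connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
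We determine when the reverse square-root inequality and the Riesz transform estimate hold on a connected sum of complete Riemannian manifolds. Nothing is assumed about curvature, volume growth, Sobolev inequalities or heat kernels. For $1<p<2$, the reverse inequality holds on the sum if and only if it holds on each summand and $p$ avoids finitely many intervals, which are computed from capacities. No exponent is lost if the summands are nonparabolic, whereas the sum of two paraboloids loses exactly $p=3/2$. For $q>2$ we give a necessary and sufficient condition of the same kind for the Riesz transform. In particular, both estimates are invariant under compact perturbations.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Background}

Unless stated otherwise, manifolds are smooth, complete, connected, noncompact, without boundary and of dimension at least two. Functions are real-valued. Let $\Delta\ge0$ be the Laplacian, and let $\cR=d\Delta^{-1/2}$ be the partial isometry in the polar decomposition $d=\cR\Delta^{1/2}$. For $1<s<\infty$, the Riesz transform estimate and its reverse are
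\begin{align}
\|\cR u\|_s&\le C\|u\|_s,\qquad u\in L^2\cap L^s,\tag{$\mathrm R_s$}\\
\|\Delta^{1/2}f\|_s&\le C\|df\|_s,\qquad f\in\Cc.\tag{$\mathrm{RR}_s$}
\end{align}
Duality shows that $(\mathrm R_s)$ implies $(\mathrm{RR}_{s'})$. Half of each range has recently been settled by Chen, Jiang, Li and Li.

\begin{theorem}[{\cite[Corollary 1.2]{CJLL}}]\label{thm:CJLL}
On every complete manifold, $(\mathrm R_s)$ holds for $1<s\le2$. Consequently $(\mathrm{RR}_s)$ holds for $2\le s<\infty$.
\end{theorem}

We therefore fix, for the whole paper,
\[
1<p<2<q<\infty,\qquad 1/p+1/q=1,
\]
and study $\RRp$ and $\Rq$. Both depend on the geometry. The first fails on Vicsek manifolds \cite{CCFR}, and the second fails on $\R^n\#\R^n$ for $q\ge n$ \cite{CD,CCH}. Our two main results decide how they behave under gluing.

\subsection*{The reverse inequality on connected sums}

A \emph{compact domain} is the closure of a relatively compact connected open set with smooth boundary. A manifold $M$ is a \emph{connected sum} of $M_1,\dots,M_\ell$, $\ell\ge1$, if
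\[
M\setminus K=E_1\sqcup\dots\sqcup E_\ell,\qquad E_j\text{ isometric to }M_j\setminus K_j,
\]
with $K$ and $K_j$ compact. After enlarging these sets we take them to be compact domains. The $E_j$ may be disconnected. When $\ell=1$, $M$ is a compact perturbation of $M_1$. Our starting point is the following theorem of He.

\begin{theorem}[{\cite[Theorem 1.1]{He}}]\label{thm:He}
Suppose that the $M_j$ have Ricci curvature bounded below, and that they all satisfy the $L^2$ Sobolev inequality of dimension $\nu>2$, or all satisfy the Nash inequality of dimension $\nu=2$. If $1<s<\nu$ and $(\mathrm{RR}_s)$ holds on every $M_j$, then it holds on $M$.
\end{theorem}

To state our criterion, we attach to a manifold $X$ and a compact domain $K\subset X$ the \emph{capacitary volume}
\[
V_X(r)=\inf\Bigl\{\int_X r^2|df|^2+f^2:\ f\in W^{1,2}(X),\ f=1\text{ on }K\Bigr\}.
\]
For any fixed nonzero $\eta\in\Cc(X)$, $\eta\ge0$, one has (see Section~\ref{sec:app})
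\begin{equation}\label{eq:heat}
V_X(r)\simeq r^2\Big/\int_0^{r^2}\ip{e^{-t\Delta}\eta}{\eta}\,dt,\qquad r\ge1,
\end{equation}
so the choice of $K$ is immaterial. The Matuszewska indices \cite{BGT} of a positive function $W$ are
\begin{align*}
\alpha(W)&=\sup\{\gamma:\ W(tr)\gtrsim t^\gamma W(r)\text{ for }r,t\ge1\},\\
\beta(W)&=\inf\{\gamma:\ W(tr)\lesssim t^\gamma W(r)\text{ for }r,t\ge1\}.
\end{align*}
For $i\ne j$, let $\alpha_{ij}$ and $\beta_{ij}$ be the indices of $\min\{V_{M_i},V_{M_j}\}$. Since $V_X$ is nondecreasing and $V_X(r)/r^2$ is nonincreasing, $0\le\alpha_{ij}\le\beta_{ij}\le2$.

\begin{theorem}\label{thm:reverse}
Let $M$ be any connected sum of $M_1,\dots,M_\ell$, and let $1<p<2$. Then $\RRp$ holds on $M$ if and only if
\begin{enumerate}
\item[(i)] $\RRp$ holds on every $M_j$, and
\item[(ii)] $p\notin[\alpha_{ij},\beta_{ij}]$ for all $i\ne j$.
\end{enumerate}
\end{theorem}

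Recall that $X$ is \emph{$s$-parabolic} if $\inf\{\|df\|_s:f\in\Cc(X),\ f=1\text{ on }K\}=0$ for one, equivalently every, compact domain $K$. Otherwise $X$ is \emph{$s$-hyperbolic}, which is equivalent to $\|f\|_{L^s(K)}\lesssim\|df\|_s$ on $\Cc(X)$; see \cite{Troyanov}. Nonparabolic means $2$-hyperbolic.

\begin{corollary}\label{cor:stable}
Suppose that $\ell=1$, or that every $M_j$ satisfies
\begin{equation}\label{eq:decay}
\ip{e^{-t\Delta}\eta}{\eta}=O(1/t)\qquad(t\to\infty)
\end{equation}
for some nonzero $0\le\eta\in\Cc(M_j)$. Then, for every $1<s<\infty$, $(\mathrm{RR}_s)$ holds on $M$ if and only if it holds on every $M_j$.
\end{corollary}

Condition \eqref{eq:decay} holds on every nonparabolic manifold, and also under the Sobolev or Nash hypothesis of Theorem~\ref{thm:He}. Its exponent cannot be lowered.

\begin{corollary}\label{cor:example}
There is a surface $S$ of nonnegative curvature, with $\ip{e^{-t\Delta}\eta}{\eta}=O(t^{-1+\varepsilon})$ for every $\varepsilon>0$, such that $\RRp$ holds on $S$ and fails on $S\#S$ for every $1<p<2$.
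\end{corollary}

\subsection*{The Riesz transform on connected sums}

\begin{theorem}\label{thm:forward}
Let $M$ be any connected sum of $M_1,\dots,M_\ell$, and let $2<q<\infty$. Then $\Rq$ holds on $M$ if and only if
\begin{enumerate}
\item[(i)] $\Rq$ holds on every $M_j$, and
\item[(ii)] for all $i\neq j$, either $\beta_{ij}<q'$, or both $M_i$ and $M_j$ are $q$-hyperbolic.
\end{enumerate}
In particular, $\Rq$ is invariant under compact perturbations.
\end{theorem}

The two criteria become explicit for power volume growth.

\begin{corollary}\label{cor:power}
Suppose that $M_j$ has nonnegative Ricci curvature and $\Vol B(o_j,r)\simeq r^{d_j}$ for $r\ge1$, where $d_1\le\dots\le d_\ell$. Put $D=\{d_1,\dots,d_{\ell-1}\}$. On $M$, $\RRp$ holds if and only if $p\notin D$, and $\Rq$ holds if and only if $D\cap[q',q]=\emptyset$.
\end{corollary}

For two paraboloids $z=x^2+y^2$ we have $D=\{3/2\}$. The reverse inequality then fails at $p=3/2$ and at no other exponent.

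\subsection*{Relation to earlier work}

Theorem~\ref{thm:reverse} removes all geometric hypotheses from Theorem~\ref{thm:He} and adds the converse, thereby answering \cite[Problem 9.1]{He}. The reverse inequality was proved for product ends in \cite{HeEnds}, and for almost every exponent on the weighted broken line in \cite{HeLine}. Its link with Hardy inequalities appears in \cite{DR,HeQD,HeNew}, under Poincar\'e assumptions or with weights determined by the curvature.

For the forward estimate, Carron \cite{Carron} proved stability under gluing below a Sobolev dimension $\nu>3$. Devyver \cite{Devyver} brought in $q$-hyperbolicity and treated one-ended perturbations. Both assume a Ricci lower bound and a Sobolev inequality. Exact ranges were known for Euclidean ends \cite{CCH}, product ends \cite{HS19,HNS} and one-dimensional models \cite{HS09,HeLine}. We do not treat the exterior-domain problems of \cite{He}.

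In place of a parametrix, we collapse the gluing region to a point. This is the darning construction of Dirichlet form theory \cite{CF}, and it makes Krein's rank-one resolvent formula exact. The interaction between two ends is then measured, from above and from below, by a one-dimensional Hardy functional (Proposition~\ref{prop:wedge}). Our use of rearrangements to control the cost of collapsing is a variant of the Lorentz argument in \cite{He} for $\nu=2$. The forward proof combines the approach of Auscher and Coulhon \cite{AC}, through the reverse inequality and the Hodge projection, with the Fredholm point of view of \cite{He}. The proof of Theorem~\ref{thm:reverse} does not use Theorem~\ref{thm:CJLL}, while that of Theorem~\ref{thm:forward} does.

\subsection*{Organization}

In Part~1, Section~\ref{sec:pointed} treats Dirichlet spaces glued at a point, and Section~\ref{sec:manifolds} deduces Theorem~\ref{thm:reverse}. Part~2 proves Theorem~\ref{thm:forward}. Part~3 contains the corollaries and two questions.

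\part{The reverse inequality}

\section{Gluing at a point}\label{sec:pointed}

\subsection{Resolvents and rearrangements}

Let $(\cE,\cF)$ be a densely defined symmetric Dirichlet form on $L^2$ of a $\sigma$-finite measure space $(X,\mu)$, with generator $A\ge0$. For $r>0$ put
\[
J_r=(1+r^2A)^{-1},\qquad Q_r(f,\zeta)=r^2\cE(f,\zeta)+\ip f\zeta,\qquad N_X(f)=\|A^{1/2}f\|_p.
\]
The $J_r$ are positive contractions on $L^s$, $1\le s\le\infty$. For $f\in\cF$,
\begin{equation}\label{eq:sqrt}
A^{1/2}f=\frac2\pi\int_0^\infty(f-J_rf)\,\frac{dr}{r^2}
\end{equation}
as an improper integral in $L^2$. Since $(1-J_\rho)J_r=\rho^2r^{-2}J_\rho(1-J_r)$, it follows that
\begin{equation}\label{eq:moment}
\|A^{1/2}J_r\|_{s\to s}\le3/r,\qquad\|f-J_rf\|_p\le3rN_X(f).
\end{equation}
Let $\Lambda(t)=\log\bigl|\frac{1+t}{1-t}\bigr|$. Then $\Lambda(t)=\Lambda(1/t)\ge0$, $\Lambda(t)\sim2t$ at $0$, and
\begin{equation}\label{eq:scalar}
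\frac{r^2}{1+r^2x^2}=\frac r\pi\int_0^\infty\Lambda(\rho/r)\,\frac{2\rho x}{(1+\rho^2x^2)^2}\,d\rho,\qquad x>0.
\end{equation}
Indeed, scale to $x=1$. Integration by parts turns the integral into the principal value of $\int_\R(r+\rho)^{-1}(1+\rho^2)^{-1}d\rho$, which is $\pi r/(1+r^2)$.

Let $g^*$ be the decreasing rearrangement of $g$, and $g^{**}(y)=y^{-1}\int_0^yg^*$. Then $g^{**}$ is nonincreasing and $yg^{**}(y)$ is nondecreasing. Hardy's inequality gives $\|g^{**}\|_{L^s(0,\infty)}\le s'\|g\|_s$ for $1<s<\infty$, and the layer-cake formula gives
\begin{equation}\label{eq:rearr}
\ip{|g|}{|\psi|}\le g^{**}(y)\qquad\text{if }\|\psi\|_1\le1\text{ and }\|\psi\|_\infty\le1/y.
\end{equation}

\begin{lemma}\label{lem:tail}
Let $v>0$ satisfy $v(tr)\ge ct^\gamma v(r)$ for $r\ge r_0$ and $t\ge1$, where $\gamma>p$. Let $f\in\cF$ with $N_X(f)<\infty$. There is a nonincreasing $G\ge0$ on $(0,\infty)$, with $\|G\|_p\lesssim N_X(f)$, such that
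\[
|\ip{J_rf}\psi|\le rG(v(r)),\qquad r\ge r_0,
\]
for every $\psi\in L^1\cap L^\infty$ with $\|\psi\|_1\le1$ and $\|J_\rho\psi\|_\infty\le1/v(\rho)$ for all $\rho\ge r_0$.
\end{lemma}

\begin{proof}
Put $g=A^{1/2}f$. Since $J_\rho\psi\to0$ in $L^2$ as $\rho\to\infty$, we have $\psi\perp\ker A$. Hence
\[
\ip{J_rf}\psi=\frac2\pi\int_0^\infty\ip g{J_\rho J_r\psi}\,d\rho.
\]
By \eqref{eq:rearr}, the integrand is at most $g^{**}(v(\max\{r,\rho\}))$ in modulus. Take $G(y)=g^{**}(y)+\int_1^\infty g^{**}(ct^\gamma y)\,dt$. The norm bound follows from Minkowski's inequality and $\gamma/p>1$.
\end{proof}

\subsection{Capacitary potentials}

We call $X$ \emph{pointed} if a point $o$ with $0<\mu(o)<\infty$ is singled out. Put $\delta=\mathbf 1_{\{o\}}/\mu(o)$. Let $V(r)$ be the minimum of $Q_r(f,f)$ over $f\in\cF$ with $f(o)=1$, and let $h_r$ be the minimizer. Then
\begin{equation}\label{eq:EL}
Q_r(h_r,\zeta)=V(r)\zeta(o)\quad(\zeta\in\cF),\qquad\text{that is,}\qquad h_r=V(r)J_r\delta.
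\end{equation}
Clearly $V\ge\mu(o)$, $V$ is nondecreasing and $V(r)/r^2$ is nonincreasing. By the Markov property, $0\le h_r\le1$ and $\|h_r\|_1\le V(r)$. By the resolvent identity, $V$ is smooth and $r\mapsto h_r$ is smooth in $L^1\cap L^\infty$. Define the averages
\[
\bar g(r)=J_rg(o)=\ip g{h_r}/V(r),\qquad\text{so that}\qquad|\bar g(r)|\le g^{**}(V(r)).
\]
For $f\in\cF$ and $g=A^{1/2}f$, multiply \eqref{eq:scalar} by $x^2$ and integrate against the spectral measure of $A^{1/2}$ for the pair $(f,\delta)$. This gives
\begin{equation}\label{eq:rep}
\bar f(r)-f(o)=\frac r\pi\int_0^\infty\Lambda(\rho/r)\,\bar g'(\rho)\,d\rho.
\end{equation}

\begin{lemma}\label{lem:var}
Let $W$ be a $C^1$ function with $0<W\le V$ and $W'/W^2\ge V'/V^2$. For $g\in L^p(X)$ and $0\le U\in L^q(0,\infty)$,
\[
\int_0^\infty W|\bar g'|\,U(W)\,dr\lesssim\|g\|_p\|U\|_q.
\]
In particular, $\int_0^\infty|\bar g'|\,dr\lesssim\|g\|_p$.
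\end{lemma}

\begin{proof}
Let $r<R$ and $w=h_R-h_r$. Since $w^-(o)=0$, \eqref{eq:EL} gives
\[
0\le(1-r^2/R^2)\ip{h_R}{w^-}=Q_r(w,w^-)\le-Q_r(w^-,w^-).
\]
Thus $\dot h_r:=\partial_rh_r\ge0$ and $\int_0^\infty\dot h_r\,dr\le1$. Moreover $\|h_r\|_1=V(r)\,J_r1(o)$, where $J_r1\le1$ is nonincreasing in $r$. Hence $\int_X\dot h_r\le V'(r)$.

Put $B=(W/V)U(W)$. Because $q>2$,
\[
\int B^qV'\,dr\le\int U(W)^q(W/V)^2V'\,dr\le\int U(W)^qW'\,dr\le\|U\|_q^q.
\]
We have $V|\bar g'|\le\ip{|g|}{\dot h_r}+V'g^{**}(V)$. H\"older's inequality for the measures $\dot h_r\,d\mu\,dr$ and $V'dr$ now yields
\[
\int V|\bar g'|B\,dr\le(\|g\|_p+\|g^{**}\|_p)\|U\|_q.
\]
For the last assertion take $W=V$ and $U(y)=y^{-1}\mathbf 1_{\{y\ge\mu(o)\}}$.
\end{proof}

\subsection{The Hardy functional}

The \emph{wedge} $X=X_1\vee X_2$ of two pointed spaces is obtained by identifying their base points and adding their measures. Writing $f_j=f|_{X_j}$, its form is $\cE_1(f_1,f_1)+\cE_2(f_2,f_2)$, with domain $\{f:f_j\in\cF_j\}$. Its capacitary volume is $V_1+V_2$. Put
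\[
\frac1W=\frac1{V_1}+\frac1{V_2},\qquad D_f(r)=W(r)\bigl(\bar f_1(r)-\bar f_2(r)\bigr),
\]
where $\bar f_j$ is computed in $X_j$. Then $W\simeq\min\{V_1,V_2\}$, $W$ is nondecreasing, $W(r)/r^2$ is nonincreasing, and $W\simeq1$ on $(0,1]$. Lemma~\ref{lem:var} applies to $W$ on both $X_j$. Define
\[
\cH(f)=\sup_U\int_0^\infty|D_f(r)|\,U(W(r))\,\frac{dr}{r^2},
\]
the supremum being over nonincreasing $U\ge0$ with $\|U\|_{L^q(0,\infty)}\le1$.

\begin{proposition}\label{prop:wedge}
For every $f\in\cF$,
\[
N_X(f)\simeq N_{X_1}(f_1)+N_{X_2}(f_2)+\cH(f).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the resolvent formula.} For $F\in L^2(X)$,
\begin{equation}\label{eq:Krein}
J_rF=J_{j,r}F_j+(-1)^jD_F(r)\,h_{j,r}/V_j(r)\qquad\text{on }X_j.
\end{equation}
Indeed, the two right-hand sides agree at $o$, and by \eqref{eq:EL} the function $v$ they define satisfies $Q_r(v,\zeta)=\ip F\zeta$ for $\zeta\in\cF$. From \eqref{eq:sqrt} we get, for $u\in L^2(X_j)\cap L^q(X_j)$,
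\[
|\ip{A^{1/2}f-A_j^{1/2}f_j}u_{X_j}|\le\int_0^\infty|D_f|\,u^{**}(W)\,\frac{dr}{r^2}\lesssim\cH(f)\|u\|_q.
\]
It therefore suffices to prove $\cH(f)\lesssim N_X(f)$.

\emph{Step 2: a formula for $D_f$.} Fix $\zeta\in\cF_1$ with $\zeta(o)=1$. For $v\in D(A)$ put $\Phi(v)=\ip{Av}\zeta_{X_1}-\cE_1(v_1,\zeta)$. Testing \eqref{eq:Krein} on $X_1$ against $\zeta$ gives $D_F(r)=r^2\Phi(J_rF)$. The case $r=1$ shows that $\Phi(v)=\ip{(1+A)v}\psi$ for some $\psi\in L^2(X)$. Since $\Phi$ vanishes on $\ker A$, the spectral measure $m$ of $A^{1/2}$ for the pair $(f,\psi)$ has no mass at $0$. With $g=A^{1/2}f$ we have
\[
D_f(r)=\int\frac{r^2(1+x^2)}{1+r^2x^2}\,dm(x),\qquad
D_g'(\rho)=\int\frac{2\rho x(1+x^2)}{(1+\rho^2x^2)^2}\,dm(x).
\]
By \eqref{eq:scalar} and Fubini's theorem,
\[
D_f(r)=\frac r\pi\int_0^\infty\Lambda(\rho/r)D_g'(\rho)\,d\rho.
\]

\emph{Step 3: the estimate.} Let $U$ be admissible. Since $W(t\rho)\ge\min\{1,t^2\}W(\rho)$,
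\[
\int_0^\infty|D_f|U(W)\,\frac{dr}{r^2}\le\int_0^\infty|D_g'|\,\widetilde U(W)\,d\rho,
\]
where $\widetilde U(y)=\int_0^\infty\Lambda(t)U(\min\{1,t^2\}y)\,dt/t$. We have $\|\widetilde U\|_q\lesssim1$ because $2/q<1$. Finally, with $g_j=g|_{X_j}$,
\[
|D_g'|\le\sum_{j=1}^2\bigl(W'g_j^{**}(W)+W|\bar g_j'|\bigr).
\]
H\"older's inequality for $W'd\rho$ and Lemma~\ref{lem:var} bound the integral by $C\|g\|_p$.
\end{proof}

\begin{proposition}\label{prop:Hardy}
If $p\notin[\alpha(W),\beta(W)]$, then $N_X(f)\simeq N_{X_1}(f_1)+N_{X_2}(f_2)$ for $f\in\cF$. If $\alpha(W)>p$, then also $|\zeta(o)|\lesssim N_{X_j}(\zeta)$ for $\zeta\in\cF_j$.
\end{proposition}

\begin{proof}
Now put $g_j=A_j^{1/2}f_j$. We must show $\cH(f)\lesssim\|g_1\|_p+\|g_2\|_p$. Let $U$ be admissible. Replacing $U$ by $U^{**}\ge U$, we may assume that $yU(y)$ is nondecreasing and $\|U\|_q\lesssim1$. Note that
\begin{equation}\label{eq:split}
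|D_f|\le W\sum_j|\bar f_j-f(o)|.
\end{equation}

Suppose $\beta(W)<p$. Then $W(t\rho)\le\vartheta(t)W(\rho)$ for all $t,\rho>0$, where $\vartheta(t)=C\max\{1,t^\gamma\}$ and $\gamma<p$. By \eqref{eq:split} and \eqref{eq:rep},
\[
\int_0^\infty|D_f|U(W)\,\frac{dr}{r^2}\le\sum_j\int_0^\infty W|\bar g_j'|\,\widetilde U(W)\,d\rho,
\]
where now $\widetilde U(y)=\int_0^\infty\Lambda(t)\vartheta(t)U(\vartheta(t)y)\,dt/t$. Since
\[
\|\widetilde U\|_q\lesssim\int_0^\infty\Lambda(t)\vartheta(t)^{1/p}\,\frac{dt}t<\infty,
\]
Lemma~\ref{lem:var} gives the claim.

Suppose $\alpha(W)>p$. On $(0,1]$ we have $WU(W)\lesssim1$. By \eqref{eq:split}, \eqref{eq:rep} and Lemma~\ref{lem:var}, this range contributes at most $C\sum_j\int|\bar g_j'|\lesssim\sum_j\|g_j\|_p$. For $r\ge1$, apply Lemma~\ref{lem:tail} on $X_j$ with $\psi=\delta$ and $v=W$. It gives $|\bar f_j(r)|\le rG_j(W(r))$. The lower growth bound for $W$ implies
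\[
\int_{\{r\ge1:\,W(r)\le y\}}W\,\frac{dr}r\lesssim y.
\]
As $G_jU$ is nonincreasing, it follows that
\[
\int_1^\infty|D_f|U(W)\,\frac{dr}{r^2}\le\sum_j\int_1^\infty W\,(G_jU)(W)\,\frac{dr}r\lesssim\sum_j\int_0^\infty G_jU\lesssim\sum_j\|g_j\|_p.
\]
Finally, for $\zeta\in\cF_j$, Lemma~\ref{lem:tail} bounds $|\bar\zeta(1)|$ and \eqref{eq:moment} bounds $|\zeta(o)-\bar\zeta(1)|$ by $CN_{X_j}(\zeta)$.
\end{proof}

\section{Gluing of manifolds}\label{sec:manifolds}

In the first two subsections $X$ is a manifold and $A=\Delta$. We fix compact domains $K\subset\operatorname{int}K'$ and a function $\phi\in\Cc(\operatorname{int}K')$ with $0\le\phi\le1$ and $\phi=1$ near $K$.

\subsection{Localization}

By \cite[Section 3]{Strichartz}, $\Cc(X)$ is a core for $\Delta$ on $L^s$, $1<s<\infty$. By \eqref{eq:moment}, $\Delta^{1/2}$ is continuous for the graph norm. Hence, for $u\in\Cc(X)$ and $r>0$, there are $\zeta_n\in\Cc(X)$ with
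\begin{equation}\label{eq:core}
\zeta_n\to r^2\Delta^{1/2}J_ru,\qquad\Delta^{1/2}\zeta_n\to u-J_ru\qquad\text{in }L^q.
\end{equation}

\begin{lemma}\label{lem:local}
If $N_X(f)\lesssim\|df\|_p$ for $f\in\Cc(X\setminus K')$, then $\RRp$ holds on $X$.
\end{lemma}

\begin{proof}
Let $L$ be a compact domain with $K'\subset\operatorname{int}L$. We first show that
\begin{equation}\label{eq:localRR}
N_X(f)\lesssim\|f\|_{W^{1,p}}\qquad\text{for smooth $f$ supported in }L.
\end{equation}
Embed a neighborhood of $L$ isometrically in a closed manifold $Z$, and take a cutoff $\theta$ supported in that neighborhood with $\theta=1$ on $L$. Then
\[
f-J_rf=\theta(f-J_r^Zf)+r^2J_r[\Delta,\theta]J_r^Zf.
\]
On $Z$ we have $\|f\|_{W^{1,p}}\simeq\|f\|_p+\|\Delta_Z^{1/2}f\|_p$ \cite{Seeley}, so $J_r^Z$ is uniformly bounded on $W^{1,p}$. The last term thus has $L^p$ norm $O(r^2\|f\|_{W^{1,p}})$. Use this in \eqref{eq:sqrt} for $r\le1$, and contractivity for $r\ge1$. We obtain $\|\Delta^{1/2}f-\theta\Delta_Z^{1/2}f\|_p\lesssim\|f\|_{W^{1,p}}$, which proves \eqref{eq:localRR}.

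Let $m(f)$ be the mean of $f$ on $L$. Split $f$ with a cutoff supported in $L$ and equal to one near $K'$. The hypothesis, \eqref{eq:localRR} and Poincar\'e's inequality give
\[
N_X(f)\lesssim\|df\|_p+|m(f)|,\qquad f\in\Cc(X).
\]
If $m$ is continuous for the norm $\|df\|_p$, we are done. Otherwise $\ker m$ is dense for this norm. Choose $f_n\in\ker m$ with $df_n\to df$ in $L^p$. Then $\Delta^{1/2}(f_n-f)$ converges in $L^p$ to some $y$, and it suffices to show $y=0$. For $\zeta\in\Cc(X)$,
\[
\ip y{\Delta^{1/2}\zeta}=\lim\ip{df_n-df}{d\zeta}=0.
\]
By \eqref{eq:core}, $y=J_ry$ for every $r$. But $y$ lies in the $L^p$ closure of $\Delta^{1/2}\Cc(X)$, so $J_ry\to0$ as $r\to\infty$ by \eqref{eq:moment}.
\end{proof}

\subsection{Collapsing the core}

Let $\widehat X$ be the pointed space obtained by collapsing $K$ to a point $o$ of mass $\Vol K$. Functions on $\widehat X$ are functions on $X$ that are constant on $K$. The form is $\int|df|^2$, with domain $\widehat\cF=W^{1,2}(X)\cap L^2(\widehat X)$. We write $\widehat A$, $\widehat J_r$ and $h_r$ for its generator, resolvents and potentials. Its capacitary volume is $V=V_X$.

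\begin{lemma}\label{lem:max}
Let $w\in W^{1,2}(X)$ be bounded on $K$, with $Q_r(w,\zeta)=0$ for all $\zeta\in\widehat\cF$. Then $|w|\le h_r\osc_Kw$. In particular,
\begin{equation}\label{eq:compare}
|J_rf-\widehat J_rf|\le h_r\osc_KJ_rf,\qquad f\in L^2(\widehat X)\cap L^\infty.
\end{equation}
\end{lemma}

\begin{proof}
Put $c=\sup_Kw$ and $z=w-ch_r$. Since $z^+=0$ on $K$, we have $Q_r(z^+,z^+)=Q_r(z,z^+)=0$. Thus $w\le ch_r$. By truncation, $h_r$ also minimizes $Q_r$ among the functions of $W^{1,2}(X)$ that are at least $1$ on $K$. Therefore $0\le Q_r(h_r,-z)=cV(r)$, so $c\ge0$. Applying the same argument to $-w$ proves the first assertion. For the second, take $w=J_rf-\widehat J_rf$.
\end{proof}

A \emph{dipole} is a bounded function of integral zero supported in $K'$.

\begin{lemma}\label{lem:dipole}
Let $\psi$ be a dipole, $r>0$ and $\zeta=r^2J_r\psi$. Then
\[
\|\zeta\|_\infty+\|d\zeta\|_{L^\infty(K')}\lesssim\|\psi\|_\infty
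\]
uniformly in $r$. If $\psi$ is constant on $K$, then also $\|r^2\widehat J_r\psi\|_\infty\lesssim\|\psi\|_\infty$.
\end{lemma}

\begin{proof}
By Poincar\'e's inequality, $\|d\zeta\|_2^2\le\ip\psi\zeta\lesssim\|\psi\|_\infty\|d\zeta\|_2$. Also $|\Delta\zeta|=|\psi-J_r\psi|\le2\|\psi\|_\infty$. Interior estimates give the gradient bound, and hence $\osc_{K'}\zeta\lesssim\|\psi\|_\infty$. Since $\psi$ has integral zero, Lemma~\ref{lem:max} applies to $\zeta$ with $K'$ in place of $K$. It gives $|\zeta|\le\osc_{K'}\zeta$. The last assertion follows from \eqref{eq:compare}.
\end{proof}

Let $\cC(X)$ be the space of functions in $\Cc(X)$ that are constant on $K'$.

\begin{proposition}\label{prop:collapse}
For $f\in\cC(X)$, one has $N_X(f)\simeq N_{\widehat X}(f)$.
\end{proposition}

\begin{proof}
Put $N=\min\{N_X(f),N_{\widehat X}(f)\}$ and $e(r)=\osc_KJ_rf$. By \eqref{eq:sqrt} and \eqref{eq:compare}, it suffices to prove
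\begin{equation}\label{eq:goal}
\int_0^\infty e(r)\ip{h_r}{|u|}\,\frac{dr}{r^2}\lesssim N\|u\|_q,
\end{equation}
since this gives $\|\Delta^{1/2}f-\widehat A^{1/2}f\|_p\lesssim N$.

\emph{Step 1: small $r$.} The function $z=J_rf-f$ solves $(1+r^2\Delta)z=0$ in $\operatorname{int}K'$. Kato's inequality gives $r^2\Delta|z|+|z|\le0$ there. Apply the mean value inequality for subharmonic functions, and then test against $\phi$:
\[
e(r)\le2\sup_K|z|\lesssim\int\phi|z|\lesssim r^2\|z\|_{L^1(K')}.
\]
By \eqref{eq:moment} and \eqref{eq:compare}, $\|z\|_{L^1(K')}\lesssim rN+e(r)$. Hence there is $r_0>0$, independent of $f$, such that $e(r)\lesssim r^3N$ for $r\le r_0$. As $\|h_r\|_p\le V(r_0)^{1/p}$ in this range, its contribution satisfies \eqref{eq:goal}.

\emph{Step 2: reduction to dipoles.} Let $r\ge r_0$, and let $z$ now be $J_rf$ minus its mean on $K'$. In $\operatorname{int}K'$, $(\Delta+r^{-2})z$ equals a constant. Testing against $\phi$ shows that this constant is $O(\|z\|_{L^1(K')})$. By interior estimates,
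\[
e(r)\lesssim\|z\|_{L^1(K')}=\ip{J_rf}\psi,
\]
where the dipole $\psi$ is $\operatorname{sgn}z$ minus its mean on $K'$, extended by zero.

We transfer this pairing to $\widehat X$. Let $\zeta=r^2J_r\psi$ and $\xi=\phi(\zeta-c)$, with $c$ chosen so that $\int\xi=0$. Then $\zeta-\xi$ is constant near $K$, and
\[
\widehat\psi:=(\Delta+r^{-2})(\zeta-\xi)=(1-\phi)\psi+r^{-2}c\phi-[\Delta,\phi](\zeta-c)
\]
is a dipole that is constant on $K$. Lemma~\ref{lem:dipole} gives $\|\widehat\psi\|_\infty\lesssim1$. Since $\zeta-\xi=r^2\widehat J_r\widehat\psi$ and $\ip f\xi=0$, we have $\ip{J_rf}\psi=\ip{\widehat J_rf}{\widehat\psi}$.

\emph{Step 3: large $r$.} By Lemma~\ref{lem:dipole}, we may apply Lemma~\ref{lem:tail} with $v(r)=r^2$, either on $X$ to a fixed multiple of $\psi$ or on $\widehat X$ to a fixed multiple of $\widehat\psi$. Thus $e(r)\lesssim rG(r^2)$ for $r\ge r_0$, with $\|G\|_p\lesssim N$. Since $V(r)\lesssim r^2$, \eqref{eq:rearr} gives $\ip{h_r}{|u|}\lesssim r^2u^{**}(r^2)$. The remaining part of \eqref{eq:goal} is therefore at most
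\[
C\int_{r_0}^\infty G(r^2)u^{**}(r^2)\,r\,dr\lesssim N\|u\|_q.\qedhere
\]
\end{proof}

We also need test functions. As a nonzero nonnegative supersolution, $h_1$ is locally bounded below by positive constants. Choose $C_0\ge1$ with $C_0h_1\ge1$ near $K'$. For $r\ge1$ put $k_r=\min\{1,C_0h_r\}$. Since $h_r\ge h_1$, we have $k_r=1$ near $K'$.

\begin{lemma}\label{lem:test}
For $r\geq1$, $k_r\in W^{1,p}(X)$ and $\|dk_r\|_p\lesssim V(r)^{1/p}/r$. For $1\le a\le r\le b$,
\[
\bar k_a(r)\le C_0\frac{V(a)}{V(r)},\qquad\bar k_b(r)\ge1-\frac{r^2V(b)}{b^2V(r)}.
\]
\end{lemma}

\begin{proof}
Test \eqref{eq:EL} with $(h_r+\varepsilon)^{p-1}-\varepsilon^{p-1}$ and let $\varepsilon\to0$. This gives $(p-1)r^2\int h_r^{p-2}|dh_r|^2\le V(r)$. Since $\int h_r^p\le V(r)$, H\"older's inequality yields the gradient bound. Next, $\ip{k_a}{h_r}\le C_0\|h_a\|_1\le C_0V(a)$. Finally, \eqref{eq:EL} at $b$ gives $\cE(h_b,h_r)\le V(b)/b^2$, and \eqref{eq:EL} at $r$ then gives
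\[
\ip{k_b}{h_r}\ge\ip{h_b}{h_r}\ge V(r)-r^2V(b)/b^2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reverse}}

Add matching collars to $K$ and the $K_j$ to obtain $K'$ and $K_j'$, and write $V_j=V_{M_j}$. Each $f\in\cC(M)$ determines functions $f_j\in\cC(M_j)$, equal to $f$ on $E_j$, with $\|df\|_p^p=\sum_j\|df_j\|_p^p$. Put $Y=\widehat M_1\vee\dots\vee\widehat M_\ell$.

The spaces $\widehat M$ and $Y$ differ only in the mass of $o$. If the masses differ, the heavier space is the wedge of the lighter one with a one-point space carrying the zero form. For this wedge $W\simeq1$, so $\beta(W)=0$. Propositions~\ref{prop:Hardy} and~\ref{prop:collapse} give
\begin{equation}\label{eq:MY}
N_M(f)\simeq N_Y(f),\qquad N_{M_j}(f_j)\simeq N_{\widehat M_j}(f_j),\qquad f\in\cC(M).
\end{equation}

\emph{Step 1: sufficiency.} Assume (i) and (ii). When $\widehat M_k$ is attached to $\widehat M_1\vee\dots\vee\widehat M_{k-1}$, we have $W\simeq\max_{i<k}\min\{V_i,V_k\}$. If $\beta_{ik}<p$ for all $i<k$, then $\beta(W)<p$. Otherwise the terms with $\alpha_{ik}>p$ dominate the others for large $r$, and $\alpha(W)>p$. Proposition~\ref{prop:Hardy}, induction on $k$ and \eqref{eq:MY} yield
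\[
N_M(f)\lesssim\sum_jN_{M_j}(f_j)\lesssim\|df\|_p,\qquad f\in\cC(M).
\]
Lemma~\ref{lem:local} gives $\RRp$ on $M$.

\emph{Step 2: necessity of \textup{(i)}.} Assume $\RRp$ on $M$. Extend $f\in\Cc(M_j\setminus K_j')$ by zero to $M$. By \eqref{eq:MY} and Proposition~\ref{prop:wedge},
\[
N_{M_j}(f)\lesssim N_Y(f)\lesssim\|df\|_p.
\]
Lemma~\ref{lem:local} gives $\RRp$ on $M_j$.

\emph{Step 3: necessity of \textup{(ii)}.} It suffices to treat the pair $(1,2)$. The manifold $M$ is a connected sum of $M_1\#M_2,M_3,\dots,M_\ell$, so by Step~2 we may assume $\ell=2$. By \eqref{eq:MY} and Proposition~\ref{prop:wedge}, $\cH(f)\lesssim\|df\|_p$ on $\cC(M)$. By approximation and Fatou's lemma, this extends to all $f\in W^{1,p}(M)$ that are constant near $K'$.

Put $\sigma(r)=W(r)^{1/p}/r$, and let $1\le a<b$. Choose $i,j\in\{1,2\}$ with $V_i(a)\le2W(a)$ and $V_j(b)\le2W(b)$. If $i=j$, let $f=k_{j,b}-k_{i,a}$ on $E_i$ and $f=0$ elsewhere. If $i\ne j$, let $f=k_{i,a}$ on $E_i$, $f=k_{j,b}$ on $E_j$ and $f=1$ on $K$. In both cases Lemma~\ref{lem:test} gives $\cH(f)\lesssim\sigma(a)+\sigma(b)$ and
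\begin{equation}\label{eq:lower}
W(r)\le|D_f(r)|+2C_0W(a)+2(r/b)^2W(b),\qquad a\le r\le b.
\end{equation}
For $[a',b']\subset[a,b]$, take $U(y)=\max\{y,W(a')\}^{-1/q}\mathbf 1_{\{y\le W(b')\}}$. Then $\|U\|_q^q\le1+2\log(b'/a')$, and $U(W)=W^{-1/q}$ on $[a',b']$. Multiply \eqref{eq:lower} by $W^{-1/q}r^{-2}$ and integrate over $[a',b']$. Both $W(a)$ and $(r/b)^2W(b)$ are at most $W(r)$, so the last two terms contribute at most a constant times
\[
\int_a^b\bigl(W(a)^{1/p}+(r/b)^{2/p}W(b)^{1/p}\bigr)\frac{dr}{r^2}\lesssim\sigma(a)+\sigma(b).
\]
Here we used $2/p>1$. We conclude that
\begin{equation}\label{eq:Cheeger}
\int_{a'}^{b'}\sigma\,\frac{dr}r\lesssim(\sigma(a)+\sigma(b))\Bigl(1+\log\frac{b'}{a'}\Bigr)^{1/q}.
\end{equation}
The function $\sigma$ varies by a bounded factor on each interval $[r,2r]$. So \eqref{eq:Cheeger} on short intervals gives $\sigma(r)\lesssim\sigma(a)+\sigma(b)$ whenever $1\le a\le r\le b$.

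Suppose $\liminf_{r\to\infty}\sigma(r)=0$. Letting $b\to\infty$ along a suitable sequence, we get $\sigma(r)\lesssim\sigma(a)$ for all $r\ge a\ge1$. Then \eqref{eq:Cheeger} on $[a,Ta]$ gives
\[
\sigma(Ta)\log T\lesssim\sigma(a)(1+\log T)^{1/q}.
\]
For a large fixed $T$ we obtain $\sigma(Ta)\le\sigma(a)/2$ for all $a\ge1$. Hence $\beta_{12}<p$.

Otherwise $\sigma(1)\lesssim\sigma(b)$ for all $b\geq1$, and so $\sigma(r)\lesssim\sigma(b)$ for $1\le r\le b$. Now \eqref{eq:Cheeger} gives $\sigma(a)\log T\lesssim\sigma(Ta)(1+\log T)^{1/q}$. For a large fixed $T$ we obtain $\sigma(Ta)\ge2\sigma(a)$ for all $a\ge1$. Hence $\alpha_{12}>p$. \qed

\part{The Riesz transform}

\section{Reduction to a Liouville property}\label{sec:forward}

Let $\cG_s(X)$ be the closure of $d\Cc(X)$ in $L^s$. By completeness it contains $dW^{1,s}(X)$. By Poincar\'e's inequality its elements have the form $du$ with $u\in W^{1,s}_{\rm loc}$. Moreover, $df_n\to du$ in $L^s$ implies $f_n-c_n\to u$ in $W^{1,s}_{\rm loc}$ for suitable constants $c_n$. If $u$ is harmonic, $du\in L^p$, and $df_n\to du$ in $L^q$ with $f_n\in\Cc$, then $\|du\|_2^2=\lim\ip{df_n}{du}=0$. Thus
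\begin{equation}\label{eq:Liouville}
\Delta u=0\ \text{ and }\ du\in\cG_q\cap L^p\quad\Longrightarrow\quad du=0.
\end{equation}

\subsection{The Hodge projection}

\begin{lemma}\label{lem:Hodge}
Suppose that $\Rq$ holds on $X$.
\begin{enumerate}
\item[(i)] For $s\in\{p,q\}$, $P=\cR\cR^*$ extends to a bounded projection of $L^s$ onto $\cG_s$.
\item[(ii)] Let $du\in\cG_q$ and $\Delta u=\psi\in\Cc(X)$. If $\int\psi=0$ or $X$ is $q$-hyperbolic, then $du\in L^p$.
\item[(iii)] If $X$ is $q$-hyperbolic, then it is $2$-hyperbolic.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:CJLL} and duality, $\cR$ and $\cR^*$ are bounded on $L^p$ and $L^q$. For a smooth compactly supported one-form $\omega$, put $v_r=r^2J_rd^*\omega$. Then $dv_r=\cR(1-J_r)\cR^*\omega$. Hence $v_r\in W^{1,s}$ and $\|dv_r\|_s\lesssim\|\omega\|_s$. As $r\to\infty$, $dv_r\to P\omega$ in $L^2$, and therefore weakly in $L^s$. So $P\omega\in\cG_s$. Since $P$ fixes $d\Cc$, (i) follows.

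In (ii), either hypothesis gives $|\ip\psi{v_r}|\lesssim\|dv_r\|_q\lesssim\|\omega\|_q$. Since
\[
\ip{du}\omega=\ip{du}{P\omega}=\lim\ip{du}{dv_r}=\lim\ip\psi{v_r},
\]
we get $du\in L^p$.

For (iii), suppose that $X$ is $2$-parabolic. Choose compactly supported Lipschitz functions $0\le\theta_n\le1$ with $\theta_n=1$ on $K$ and $\|d\theta_n\|_2\to0$. Put $f_n=J_1\theta_n$. Then $\Delta^{1/2}f_n$ tends to zero in $L^2$ and is bounded in $L^\infty$ by \eqref{eq:moment}. So it tends to zero in $L^q$, and $\Rq$ gives $\|df_n\|_q\to0$. But $f_n\in W^{1,q}$ and $\int_Kf_n\ge\ip{J_1\mathbf 1_K}{\mathbf 1_K}>0$. Thus $X$ is $q$-parabolic.
\end{proof}

For an open set $\Omega\subset X$, put
\[
[f]_\Omega=\sup\{\ip{df}{d\zeta}:\ \zeta\in\Cc(\Omega),\ \|d\zeta\|_p\le1\}.
\]

\begin{proposition}\label{prop:criterion}
$\Rq$ holds on $X$ if and only if the following three conditions hold:
\begin{enumerate}
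\item[(a)] $\RRp$;
\item[(b)] $\|df\|_q\lesssim[f]_{X\setminus K}$ for $f\in\Cc(X\setminus K')$;
\item[(c)] every harmonic function $u$ with $du\in\cG_q(X)$ is constant.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume $\Rq$. Then (a) follows by duality. Lemma~\ref{lem:Hodge}(i) gives
\begin{equation}\label{eq:variational}
\|du\|_q\lesssim[u]_X,\qquad du\in\cG_q,
\end{equation}
which implies (c). For (b), let $\zeta\in\Cc(X)$ have mean $m$ on $K'$, and put
\[
\zeta'=\zeta-\phi(\zeta-m)-m\theta\in\Cc(X\setminus K).
\]
Here $\theta=\phi$ if $X$ is $p$-hyperbolic. Otherwise $\theta\in\Cc(X)$ equals one near $K$ and $\|d\theta\|_p$ is arbitrarily small. Up to arbitrarily small errors, $\|d\zeta'\|_p\lesssim\|d\zeta\|_p$ and $\ip{df}{d\zeta'}=\ip{df}{d\zeta}$. Hence $[f]_X\lesssim[f]_{X\setminus K}$, and (b) follows.

Conversely, assume (a)--(c). If \eqref{eq:variational} fails, there are $f_n\in\Cc(X)$ with $\|df_n\|_q=1$ and $[f_n]_X\to0$. Every weak limit of $df_n$ is the differential of a harmonic function, so $df_n\rightharpoonup0$ by (c). Let $m_n$ be the mean of $f_n$ on $K'$. Rellich's theorem gives $f_n-m_n\to0$ in $L^q_{\rm loc}$. By the Hahn--Banach theorem, $\Delta f_n=d^*F_n$ with $\|F_n\|_q\to0$. Interior estimates then give $f_n-m_n\to0$ in $W^{1,q}_{\rm loc}$.

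Take $\theta\in\Cc(X)$ equal to one near $K'$, and put
\[
f_n'=f_n-\theta(f_n-m_n)-m_n\theta_n\in\Cc(X\setminus K').
\]
If $X$ is $q$-hyperbolic, the mean on $K'$ is a continuous functional on $\cG_q$. Then $m_n\to0$, and we take $\theta_n=\theta$. Otherwise we choose $\theta_n\in\Cc(X)$ equal to one near $K'$ with $|m_n|\|d\theta_n\|_q\to0$. In both cases $\|df_n'-df_n\|_q\to0$, which contradicts (b).

So \eqref{eq:variational} holds. Together with (a), it gives $\|df\|_q\lesssim\|\Delta^{1/2}f\|_q$ on $\Cc(X)$. By \eqref{eq:core}, $\|\cR(u-J_ru)\|_q\lesssim\|u\|_q$ for $u\in\Cc(X)$. Letting $r\to\infty$ proves $\Rq$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:forward}}

Condition (b) involves only the complement of the core. It therefore holds on $M$ if and only if it holds on every $M_j$. Let $\chi_j$ be a smooth function supported in $E_j$ and equal to one on $E_j\setminus K'$. We regard it as a function on both $M$ and $M_j$. Multiplying it by cutoffs of small $s$-energy shows that
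\begin{equation}\label{eq:chi}
d\chi_j\in\cG_s(M)\qquad\text{if $M_j$ is $s$-parabolic.}
\end{equation}

\emph{Step 1: sufficiency.} Assume (i) and (ii). If $M_i$ and $M_j$ are $q$-hyperbolic, then $V_i(r)\simeq V_j(r)\simeq r^2$ for $r\geq1$ by Lemma~\ref{lem:Hodge}(iii), so $\alpha_{ij}=2$. Theorem~\ref{thm:reverse} thus gives (a) on $M$. It remains to verify (c).

Let $u$ be harmonic on $M$ with $du\in\cG_q(M)$, and put $\Phi_j=\ip{du}{d\chi_j}$. Since $1-\sum\chi_j$ has compact support, $\sum\Phi_j=0$. By \eqref{eq:chi}, $\Phi_j=0$ if $M_j$ is $p$-parabolic. Suppose $\Phi_j\ne0$. Then $\Phi_i\ne0$ for some $i\ne j$, so $M_i$ and $M_j$ are both $p$-hyperbolic. By Lemma~\ref{lem:test}, $\min\{V_i(r),V_j(r)\}\gtrsim r^p$ for $r\geq1$. Hence $\beta_{ij}\ge p$, and (ii) shows that $M_j$ is $q$-hyperbolic.

Now consider $u_j=\chi_ju$ on $M_j$. As $1-\chi_j\in\Cc(M_j)$, we have $du_j\in\cG_q(M_j)$. Moreover $\Delta u_j\in\Cc(M_j)$ has integral $-\Phi_j$. For every $j$, one of the two alternatives in Lemma~\ref{lem:Hodge}(ii) applies, so $du_j\in L^p$. Thus $du\in L^p(M)$, and $u$ is constant by \eqref{eq:Liouville}.

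\emph{Step 2: necessity of \textup{(i)}.} Assume $\Rq$ on $M$. Then (a) holds on $M_j$ by Theorem~\ref{thm:reverse}, and again only (c) remains. Let $u$ be harmonic on $M_j$, with $df_n\to du$ in $L^q$ and $f_n\in\Cc(M_j)$. We claim that $d(\chi_ju)\in\cG_q(M)$ after a constant is added to $u$. If $M_j$ is $q$-hyperbolic, we normalize $u$ so that $f_n\to u$ locally. If it is $q$-parabolic, we approximate by $\chi_j(f_n-c_n)$ and use \eqref{eq:chi}. This proves the claim.

The function $\Delta(\chi_ju)\in\Cc(E_j)$ has integral zero, since on $M_j$ it equals $\Delta((\chi_j-1)u)$. Lemma~\ref{lem:Hodge}(ii), applied on $M$, gives $du\in L^p(M_j)$. So $u$ is constant by \eqref{eq:Liouville}.

\emph{Step 3: necessity of \textup{(ii)}.} By Step~2 we may replace $M$ by $M_1\#M_2$. Suppose $\beta_{12}\ge p$. Theorem~\ref{thm:reverse} then gives $\alpha_{12}>p$. By Propositions~\ref{prop:Hardy} and~\ref{prop:collapse},
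\[
|f(o)|\lesssim N_{M_j}(f)\lesssim\|df\|_p,\qquad f\in\cC(M_j),
\]
so $M_1$ and $M_2$ are $p$-hyperbolic. Assume, for a contradiction, that $M_1$ is $q$-parabolic. By \eqref{eq:chi} and Lemma~\ref{lem:Hodge}(i), $d\chi_1=Pd\chi_1\in\cG_p(M)$. Choose $f_n\in\Cc(M)$ and constants $c_n$ with $df_n\to d\chi_1$ in $L^p$ and $f_n-c_n\to\chi_1$ in $W^{1,p}_{\rm loc}$.

Let $\widetilde\chi_j$ be smooth, supported in $E_j\setminus K'$ and equal to one near infinity in $E_j$. Put $\epsilon_1=1$ and $\epsilon_2=0$. The functions
\[
\widetilde\chi_j(f_n-c_n-\epsilon_j)+c_n+\epsilon_j\in\Cc(M_j)
\]
equal $c_n+\epsilon_j$ on $K_j$, and their differentials tend to zero in $L^p$. By $p$-hyperbolicity, $c_n+\epsilon_j\to0$ for both $j$, which is impossible. Hence $M_1$ is $q$-hyperbolic, and by symmetry so is $M_2$. \qed

\part{Consequences}

\section{Heat decay and volume growth}\label{sec:app}

We first verify \eqref{eq:heat}. Normalize $\int\eta=1$. Then
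\[
\ip{J_r\eta}\eta^{-1}=\min\{Q_r(f,f):\ip f\eta=1\}.
\]
Let $\theta\in\Cc(X)$ equal one on $K\cup\operatorname{supp}\eta$. Suppose that $\ip f\eta=1$ or that $f=1$ on $K$. Then $f-\theta(f-1)$ has both properties. By Poincar\'e's inequality its $Q_r$-energy is at most $CQ_r(f,f)$ for $r\ge1$. Hence $V_X(r)\simeq\ip{J_r\eta}\eta^{-1}$. Since $r^2/(1+r^2x)\simeq\int_0^{r^2}e^{-tx}dt$ for $x\ge0$, \eqref{eq:heat} follows.

On a nonparabolic manifold $V_X(r)\gtrsim r^2$. The nonincreasing function $\ip{e^{-t\Delta}\eta}\eta$ is then integrable, which gives \eqref{eq:decay}.

\begin{proof}[Proof of Corollary~\ref{cor:stable}]
By Theorem~\ref{thm:CJLL} we may take $s=p<2$. If $\ell=1$, condition (ii) of Theorem~\ref{thm:reverse} is empty. Under \eqref{eq:decay}, formula \eqref{eq:heat} gives $V_j(tr)\gtrsim t^2V_j(r)/(1+\log t)$ for $r,t\ge1$. Hence $\alpha_{ij}=2$ for all $i\neq j$.
\end{proof}

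If $X$ has nonnegative Ricci curvature, both Riesz inequalities hold for all exponents \cite{Bakry}. By the Li--Yau estimates \cite{LY}, $\ip{e^{-t\Delta}\eta}\eta\simeq1/\Vol B(o,\sqrt t)$ for $t\ge1$. Therefore
\begin{equation}\label{eq:LY}
V_X(r)\simeq r^2\Bigl(1+\int_1^r\frac{s\,ds}{\Vol B(o,s)}\Bigr)^{-1},\qquad r\ge1.
\end{equation}
Moreover, $X$ is $q$-hyperbolic exactly when $\int_1^\infty(s/\Vol B(o,s))^{1/(q-1)}ds<\infty$ \cite{Holopainen}.

\begin{proof}[Proof of Corollary~\ref{cor:power}]
By \eqref{eq:LY}, $\alpha_{ij}=\beta_{ij}=\min\{d_i,2\}$ for $i<j$. Also, $M_i$ is $q$-hyperbolic if and only if $d_i>q$. Apply Theorems~\ref{thm:reverse} and~\ref{thm:forward}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:example}]
Put $s_n=e^{n^4}$ and $a_n=e^{-(n-1)^2}$. Let $S$ be the plane with metric $ds^2+F(s)^2d\theta^2$, where $F$ is smooth and concave, $F(s)=s$ near $0$, and $F'=a_{n+1}$ on $[s_n+1,s_{n+1}]$ for $n\ge1$. The curvature is nonnegative, and $\Vol B(o,s)\simeq sF(s)$. Since $F(s)\ge sF'(s)=s^{1-o(1)}$, the heat decay is as stated. Also $V_S(r)=r^{2-o(1)}$ by \eqref{eq:LY}, so $\beta(V_S)=2$.

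We have $\int_1^{s_n}ds/F\le n^4/a_n$, and $F\simeq a_ns_n$ on $[s_n,e^ns_n]$. For large $n$, \eqref{eq:LY} therefore gives $V_S(r)\simeq a_ns_nr$ on $[n^4s_n,e^ns_n]$. As $e^n/n^4\to\infty$, it follows that $\alpha(V_S)\le1$. Theorem~\ref{thm:reverse} now excludes every $p\in(1,2)$.
\end{proof}

\section{Further questions}

\begin{problem}
Which Lorentz-space substitutes for $\RRp$ hold on $M$ when $p$ is an endpoint of an interval $[\alpha_{ij},\beta_{ij}]$?
\end{problem}

\begin{problem}
Is there an analogue of Theorem~\ref{thm:reverse} for gluing along a noncompact set? The resolvent correction \eqref{eq:Krein} would then have infinite rank.
\end{problem}

\end{document}
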